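\documentclass[aps,pra,onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\cL{{\cal L}}
\def\cK{{\cal K}}
\def\cV{{\cal V}}
\def\cQ{{\cal Q}}
\def\cR{{\cal R}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\cW{{\cal W}}
\def\Tr{\mathop{\rm Tr}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{Algebraic Relaxation and Motional Diffusion \\ of a Continuously Measured Trapped Ion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lindblad equation of a trapped ion, driven on its $k$-th sideband while its internal population is continuously measured, is solved at long times with all off-resonant sidebands retained. The Lamb-Dicke parameter, the Rabi frequency $\Omega_0$ and the measurement strength $\kappa$ may take any positive values. For a running wave, and for a standing wave except exactly at a node or antinode, we prove that the density operator approaches in trace norm a state proportional to $\exp[-(a^\dagger a)^2/4Dt]$. The ground-state population has the algebraic tail $P_\dn(t)\simeq 1/2-k/(4\sqrt{\pi Dt})$. In a trap of frequency $\omega$, the constant $D$ equals $\kappa\Omega_0^2/16\omega^2$ for the standing wave and twice this for the running wave. Both effects are absent in the Jaynes-Cummings approximation.
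\end{abstract}

\pacs{03.65.Xp, 03.65.Yz, 42.50.-p, 37.10.Ty}
\maketitle

A meter that monitors one degree of freedom of a quantum system also acts on those coupled to it. Onofrio and Viola \cite{OV} studied this for a laser-driven trapped ion whose internal population is continuously measured. They kept only the resonant sideband, as in the nonlinear Jaynes-Cummings model (JCM) \cite{VOGEL}, and obtained the population as a sum of exponentially damped terms. In the same approximation the vibrational energy saturates \cite{VO}. Later work examined other causes of damping of the sideband oscillations \cite{SCHNEIDER,DIFIDIO} and the heating due to scattered photons \cite{HORVATH,RASMUSSON}. The closest results on nonresonant terms concern the linearly coupled Rabi model with dephasing, where simulations \cite{WERLANG} and approximate rate equations \cite{DODONOV} give an excitation number growing linearly in time. Rigorous error bounds for rotating-wave approximations in open systems are now available, but they depend on the duration of the evolution \cite{BURGARTH}. To our knowledge, the long-time behavior of the full master equation of Ref.~\cite{OV} has not been determined. We derive it here with error estimates, making no JCM, Lamb-Dicke or weak-coupling approximation. The results are Eqs.~(\ref{STATE})--(\ref{HEAT}): the population relaxes as $t^{-1/2}$, and the vibrational energy grows as $t^{1/2}$.

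We use the frame rotating with a laser tuned to the $k$-th sideband, $k\in\mathbb{Z}$, and units with $\hbar=\omega=1$. With $N=a^\dagger a$ and the measured observable $A=\sigma_-\sigma_+$, the master equation is
\begin{equation}
\dot\rho=\cL\rho=-i[K+V,\rho]-\frac{\kappa}{2}[A,[A,\rho]],\qquad
K=N-k\sigma_+\sigma_-,\qquad V=\frac{\Omega_0}{2}(F\sigma_++F^\dagger\sigma_-).
\label{MASTER}
\end{equation}
We treat the standing wave $F=\cos[\eta(a+a^\dagger)+\varphi]$ of Ref.~\cite{OV}, with $\sin2\varphi\neq0$, and the running wave $F=\exp[i\eta(a+a^\dagger)]$. The parameters $\eta,\Omega_0,\kappa$ are arbitrary positive numbers. The initial state $\rho_0$ may be entangled, and is only required to have finite moments of $N$ of all orders. Fock, coherent, squeezed, thermal and cat states all qualify.

Equation (\ref{MASTER}) will be studied in the space of Hilbert-Schmidt operators, with product $\langle X,Y\rangle=\Tr X^\dagger Y$ and norm $\|X\|$. There
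\begin{equation}
\cL=-i\cK+\cV-\gamma\Pi,\qquad \cK X=[K,X],\qquad \cV X=-i[V,X],\qquad \gamma=\kappa/2,
\end{equation}
where $\Pi$ projects onto operators off-diagonal in the internal state. The map $\cV$ is bounded and anti-Hermitian, and it exchanges the ranges of $\Pi$ and $1-\Pi$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants, and $c,C$ denote small and large positive constants. Constants may depend on the parameters, on $\rho_0$ and on the exponent $\epsilon$ introduced below. Within estimates, powers and logarithms of a quantum number $n$ stand for those of $n+2$.

We begin with the matrix elements of the coupling. Let $T(\xi)=\exp(\xi a^\dagger-\xi^*a)$ and $d_j(n)=\langle n+j|T(\eta)|n\rangle$, taken to be zero if $n$ or $n+j$ is negative. For $j\ge0$,
\begin{equation}
d_j(n)=(-1)^jd_{-j}(n+j)=\eta^je^{-\eta^2/2}\sqrt{n!/(n+j)!}\;L_n^{(j)}(\eta^2).
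\end{equation}
Then $\langle n+j|F|n\rangle=f_jd_j(n)$, with $f_j=\cos(\varphi+j\pi/2)$ for the standing wave and $f_j=i^j$ for the running wave. In both cases $|f_j|^2=I+(-1)^jI'$ with $|I'|<I$, where $I=1/2$ and $I=1$ respectively. The inequality $|L_n^{(j)}(v)|\le\binom{n+j}{n}e^{v/2}$ for $v\ge0$ \cite{DLMF} gives
\begin{equation}
|d_j(n)|\le 2^{-|j|}\qquad(|j|\ge C\sqrt n).
\label{FAR}
\end{equation}
From $aT(\eta)=T(\eta)(a+\eta)$ and the same relation for $a^\dagger$,
\begin{eqnarray}
\eta\sqrt{n+j+1}\,d_{j+1}(n)+\eta\sqrt{n+j}\,d_{j-1}(n)&=&(j+\eta^2)\,d_j(n),\label{REC1}\\
\sqrt{n+j+1}\,d_j(n+1)-\sqrt{n+1}\,d_j(n)&=&\eta\,d_{j-1}(n+1).\label{REC2}
\end{eqnarray}
These imply, for $n$ larger than some $n_0$ and $|j|\le c\sqrt n$,
\begin{equation}
d_j(n)^2+d_{j+1}(n)^2\asymp n^{-1/2},\quad
|d_j(n+1)-d_j(n)|\lesssim n^{-3/4},\quad
|d_{j+2}(n)+d_j(n)|\lesssim(1+|j|)n^{-3/4}.
\label{NEAR}
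\end{equation}
To see this, use Fej\'er's formula \cite{SZEGO}, which for fixed $j\ge0$ reads $d_j(n)=(\pi\eta\sqrt n)^{-1/2}\cos(2\eta\sqrt n-j\pi/2-\pi/4)+O(n^{-3/4})$. It gives the first relation at $j=0$. Equation (\ref{REC1}) has the form $d_{j+1}=2c_jd_j-[1+O(1/n)]d_{j-1}$, with $|c_j|\le1/2$ and $c_{j+1}-c_j=O(n^{-1/2})$. Hence the positive form $d_j^2+d_{j-1}^2-2c_jd_jd_{j-1}$ changes by a factor $1+O(n^{-1/2})$ per step, which extends the first relation to the whole range. The other two follow from (\ref{REC2}) and (\ref{REC1}).

By (\ref{REC2}), increasing $n$ by one changes the vector $(d_0,d_1)$ by $\eta n^{-1/2}(-d_1,d_0)+O(n^{-5/4})$. Over $m$ steps the change is $m\eta n^{-1/2}(-d_1,d_0)+O(m^2n^{-5/4})$, so
\begin{equation}
\max_{j=0,1}|d_j(n+m)-d_j(n)|\gtrsim n^{-3/4}\qquad(n\ge n_0,\ 1\le m\le c\sqrt n).
\label{SPLIT}
\end{equation}

Next we estimate certain transition rates, which will emerge from an exact elimination of the coherences. Label the basis states by $s=(\sigma,n)$, with $\sigma=-1,+1$ for $\dn,\up$, and let $K_s$ be the eigenvalue of $K$. For $s'=(-\sigma,n+j)$ one has $|V_{ss'}|^2=\Omega_0^2|f_j|^2d_j(n)^2/4$ and $\Delta\equiv K_{s'}-K_s=j+\sigma k$. Define
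\begin{equation}
W_{ss'}=\frac{2\gamma|V_{ss'}|^2}{\gamma^2+\Delta^2},\quad
\Gamma_s=\sum_{s'}W_{ss'},\quad b_s=\sum_{s'}W_{ss'}\Delta,\quad
D_s=\frac12\sum_{s'}W_{ss'}\Delta^2,\quad D=\frac{\gamma\Omega_0^2I}{4}.
\end{equation}
Using (\ref{NEAR}) for $|j|\le c\sqrt n$ and $\sum_jd_j^2=1$ for the other terms, we get
\begin{equation}
\Gamma_s\asymp n^{-1/2},\qquad \sum_{s'}W_{ss'}|\Delta|\lesssim\frac{\log n}{\sqrt n},\qquad
|\Gamma_{\sigma',n'}-\Gamma_{\sigma,n}|\lesssim\frac{\log n}{n}\quad(|n'-n|\le1).
\label{RATE}
\end{equation}
In the last bound, the two internal states are compared by shifting $j$ by $2k$. We also need
\begin{equation}
|D_s-D|\lesssim n^{-1/4},\qquad |b_s|\lesssim n^{-3/4},\qquad
\bar b_s\equiv\sum_{n'\ge n}b_{\sigma,n'}=O(n^{-1/4}).
\label{DRIFT}
\end{equation}
To prove these, put $\ell_n(v)=e^{-v/2}L_n(v)$. The composition law of displacements gives $\sum_jd_j(n)^2e^{ij\tau}=e^{i\eta^2\sin\tau}\ell_n(4\eta^2\sin^2\frac\tau2)$, and therefore
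\begin{equation}
\Phi_s(\tau)\equiv\sum_{s'}|V_{ss'}|^2e^{i\Delta\tau}
=\frac{\Omega_0^2}{4}e^{i\sigma k\tau}\Big[Ie^{i\eta^2\sin\tau}\ell_n(4\eta^2\sin^2\tfrac\tau2)+I'e^{-i\eta^2\sin\tau}\ell_n(4\eta^2\cos^2\tfrac\tau2)\Big].
\end{equation}
Uniformly in $0<v\le4\eta^2$ one has $|\ell_n|\lesssim(nv)^{-1/4}$ and $|\ell_n'|\lesssim n^{1/4}v^{-3/4}$ \cite{SZEGO}. The first bound in (\ref{DRIFT}) follows from $D_s=\gamma\Phi_s(0)-\gamma^2\Gamma_s/2$. Since $\im\Phi_s$ is odd and $2\pi$-periodic,
\begin{equation}
b_s=2\gamma\int_0^\infty e^{-\gamma\tau}\im\Phi_s\,d\tau
=2\gamma\int_0^\pi\frac{\sinh\gamma(\pi-\tau)}{\sinh\gamma\pi}\im\Phi_s\,d\tau
=\int_0^{4\eta^2}\psi_\sigma(v)\ell_n(v)\,dv .
\end{equation}
In the last step we replaced $\tau$ by $\pi-\tau$ in the $I'$ term and set $v=2\eta^2(1-\cos\tau)$. The factors $\sin(\sigma k\tau\pm\eta^2\sin\tau)$ vanish at $0$ and $\pi$, cancelling the zeros of $dv/d\tau$. So $\psi_\sigma$, which does not depend on $n$, is smooth as a function of $\tau\in[0,\pi]$, and $|\psi_\sigma'(v)|\lesssim[v(4\eta^2-v)]^{-1/2}$. The remaining bounds in (\ref{DRIFT}) now follow by one integration by parts from the identities
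$(n+\frac12)\ell_n=v\ell_n/4-(v\ell_n')'$ and $\sum_{n'<n}\ell_{n'}=-\ell_n'-\ell_n/2$.
In particular, the second gives $\sum_{n'<n}b_{\sigma,n'}=\psi_\sigma(0)+O(n^{-1/4})$.

We now fix a large time $t$ and a small $\epsilon>0$, and put $L=\sqrt t$ and $M=\lceil L^{1+\epsilon}\rceil$. We write $x\prec y$ for $x\lesssim L^{C\epsilon}y$, with $C$ independent of $\epsilon$. A quantity is called {\it negligible} if it is smaller than every power of $1/L$.

The first fact about the dynamics is that levels $n\gg L$ are not reached. Let $H=K+V$ and $w=(1+iH/L)^p$, with $p$ a positive integer. Displacements are bounded on the domain of every power of $N$, so $H^p$ and $N^p$ have equivalent graph norms. Since $[H,\sigma_z]=2V\sigma_z$, the operator
\begin{equation}
B=w\sigma_zw^{-1}-\sigma_z=\frac{2i}{L}\sum_{r=0}^{p-1}(1+iH/L)^rV\sigma_z(1+iH/L)^{-r-1}
\end{equation}
has operator norm $O(1/L)$. Because $(\sigma_z+B)^2=1$, its part diagonal in the internal state is $-\sigma_zB^2/2=O(L^{-2})$. For $X=w\rho$ it follows that
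\begin{equation}
\frac{d}{d\tau}\|X\|^2=-2\gamma\|\Pi X\|^2+\gamma\re\langle X,BX\sigma_z\rangle
\le-2\gamma\|\Pi X\|^2+\frac CL\|\Pi X\|\|X\|+\frac{C}{L^2}\|X\|^2\le\frac{C'}{L^2}\|X\|^2 .
\end{equation}
Thus, for every $p$,
\begin{equation}
\|(1+N/L)^p\rho(\tau)\|\le C_p\qquad(0\le\tau\le t).
\label{CONF}
\end{equation}
The part of $\rho(\tau)$ on levels $n>M/4$ is therefore negligible, also in trace norm and after multiplication by powers of $N$. Let $Q$ project onto $N>M$, and set $\cQ X=QX+XQ$ and $\cL_M=\cL-\cQ$. By Duhamel's formula, $\rho(t)-e^{t\cL_M}\rho_0$ is negligible. We may thus work with $\cL_M$.

The measurement damps only $\Pi X$ directly, so we must show that the laser transmits this damping to the other matrix elements. Let $P_m$ retain the elements $\langle\sigma,n+m|X|\sigma,n\rangle$. For $Y=P_mY$ define
\begin{equation}
\cE_m(Y)=\|(1+|\cK-m|)^{-1}\cV Y\|^2+\langle Y,\cQ Y\rangle+M^{-3}\|Y\|^2 .
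\label{FORM}
\end{equation}
By taking adjoints it suffices to treat $m\ge0$. Call the elements of $Y$ in the states $\dn$ and $\up$ respectively $x_n$ and $y_n$, both zero for $n<0$. As $|f_j|\asymp1$, the first term of (\ref{FORM}) is comparable to
\begin{equation}
\sum_{n,j}\frac{|d_j(n+m)x_n-d_j(n)y_{n+j}|^2+|d_j(n+m)y_{n+j}-d_j(n)x_n|^2}{1+j^2}.
\label{LINKS}
\end{equation}
We claim that one can write $x=g+\tilde x$ and $y=g+\tilde y$ with
\begin{equation}
\sum_n(|\tilde x_n|^2+|\tilde y_n|^2)+\sum_{n\ge1}n|g_n-g_{n-1}|^2+\sum_n\frac{m^2|g_n|^2}{n+m+1}\lesssim M\cE_m(Y).
\label{GRAD}
\end{equation}
Let $\hat x=\sum_nx_n|n+m\rangle\langle n|$, and likewise $\hat y$ and $\hat g$. The sum of the first squares in (\ref{LINKS}), without the weights, is $\|T(\eta)\hat x-\hat yT(\eta)\|^2$. It is $\lesssim M\cE_m$. Indeed, terms with $|j|\le C\sqrt M$ are covered by (\ref{LINKS}). In the others, the elements of $Y$ are either controlled by $\langle Y,\cQ Y\rangle$ or multiplied by the exponentially small factors (\ref{FAR}).

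The map $\hat x\mapsto\chi_x(\xi)=\Tr\hat xT(\xi)$ is unitary onto $L^2(d^2\xi/\pi)$ \cite{CAHILL}. Conjugation by $T(\eta)$ multiplies $\chi_x$ by $e^{2i\eta\im\xi}$. Both $\chi_x$ and $\chi_y$ are radial functions times $e^{-im\arg\xi}$, so the angular integration gives
\begin{equation}
\|T(\eta)\hat x-\hat yT(\eta)\|^2=\int\frac{d^2\xi}{2\pi}\Big\{[1-J_0(2\eta|\xi|)]\,|\chi_x+\chi_y|^2+[1+J_0(2\eta|\xi|)]\,|\chi_x-\chi_y|^2\Big\}.
\end{equation}
Here $1+J_0\ge1/2$ and $1-J_0\gtrsim\min(|\xi|^2,1)$. Define $\chi_g$ as the restriction of $\chi_x$ to $|\xi|\le1$. This bounds the first sum in (\ref{GRAD}). It also gives $\|[a,\hat g]\|^2+\|[a^\dagger,\hat g]\|^2\lesssim M\cE_m$, since each commutator multiplies $|\chi_g|$ by $|\xi|$. The elements of the two commutators are $\alpha_n=\sqrt{n+m}\,g_n-\sqrt n\,g_{n-1}$ and $\beta_n=\sqrt{n+m}\,g_{n-1}-\sqrt n\,g_n$. The identities $\alpha_n-\beta_n=(\sqrt{n+m}+\sqrt n)(g_n-g_{n-1})$ and $\sqrt{n+m}\,\alpha_n+\sqrt n\,\beta_n=mg_n$ complete the proof of (\ref{GRAD}).

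For vibrational coherences this leads to the bound
\begin{equation}
\|Y\|^2\lesssim M^{3/2}\cE_m(Y),\qquad\mbox{uniformly in }m\ne0 .
\label{HARDY}
\end{equation}
Indices with $n+m>M$ are controlled by $\cQ$. Those with $n<n_0$ or $m>c\sqrt n$ are controlled by (\ref{GRAD}), since there $m^2\gtrsim n+m+1$. For each remaining $n$, choose $j=j(n)\in\{0,1\}$ as in (\ref{SPLIT}). The two expressions squared in (\ref{LINKS}) add up to $[d_j(n+m)-d_j(n)](x_n+y_{n+j})$, which involves the difference of Rabi frequencies already met in Ref.~\cite{VO}. Summing over these $n$ gives $\sum|x_n+y_{n+j(n)}|^2\lesssim M^{3/2}\cE_m$. By (\ref{GRAD}), $\sum|x_n-y_{n+j(n)}|^2$ and $\sum|x_n-y_n|^2$ are $\lesssim M\cE_m$, and (\ref{HARDY}) follows.

For $m=0$ we write the diagonal elements as $Y_s=g_n+\tilde Y_s$, and obtain instead
\begin{equation}
\sup_s|Y_s|^2+\sup_n|g_n|^2\prec L\,\cE_0(Y),\qquad |Y_s-Y_{\dn,0}|^2\lesssim n^{3/2}\cE_0(Y).
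\label{POINT}
\end{equation}
The first bound holds for $n>M$ because of $\cQ$ and (\ref{GRAD}). It extends downward by summing the increments of $g$ with the Schwarz inequality. For the second, (\ref{NEAR}) provides for each large $n$ a $j\in\{0,1\}$ such that both $d_j(n)^2$ and $d_{j+2}(n-2)^2$ are $\gtrsim n^{-1/2}$. The corresponding terms of (\ref{LINKS}) join $x_n$ and $x_{n-2}$ to the same $y_{n+j}$. Hence $\sum n^{-1/2}|x_n-x_{n-2}|^2\lesssim\cE_0$, the sum running over large $n$, and symmetrically for $y$. The Schwarz inequality reduces the claim to finitely many low levels. These are all joined to $n=0$, because $d_j(0)\ne0$ for every $j\ge0$.

We can now estimate the resolvent. Consider $(\lambda-\cL_M)X=S$ with $|\re\lambda|\le\gamma/2$, and let $m$ be an integer nearest to $-\im\lambda$. Split $X=Y+X_c+X_\perp$, with $Y=P_mX$ and $X_c=\Pi X$. Then
\begin{equation}
(\lambda+i\cK)X_\perp=(\cV X_c+S-\cQ X)_\perp,\qquad
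X_c=\cR_\lambda(\cV Y+\cV X_\perp+\Pi S-\cQ X_c),
\label{BLOCKS}
\end{equation}
where $\cR_\lambda=(\lambda+\gamma+i\cK)^{-1}$ is comparable in modulus to $(1+|\cK-m|)^{-1}$. Put $S'=S-P_mS$ and
$\cN=\gamma\|X_c\|^2+\langle X,\cQ X\rangle+\|S'\|^2$.
Since $\|\cQ X\|^2\le2\langle X,\cQ X\rangle$, Eqs.~(\ref{BLOCKS}) give in turn
\begin{equation}
\|X_\perp\|^2\le\|(\cK-m)X_\perp\|^2\lesssim\cN,\qquad \cE_m(Y)\lesssim\cN+M^{-3}\|Y\|^2 .
\label{HYPO}
\end{equation}
Moreover $\gamma\|X_c\|^2+\langle X,\cQ X\rangle=\re\langle X,S\rangle-\re\lambda\,\|X\|^2$. As $\|X-Y\|^2\lesssim\cN$, this yields
\begin{equation}
\cN\lesssim|\langle Y,S\rangle|+\|S'\|^2+\max(0,-\re\lambda)\|X\|^2 .
\label{BAL}
\end{equation}
For $m\ne0$, (\ref{HARDY}) and (\ref{HYPO}) give $\|X\|^2\lesssim M^{3/2}\cN$. With (\ref{BAL}) we conclude that $\|X\|\lesssim M^{3/2}\|S\|$ whenever $\re\lambda\ge-\nu$, where $\nu=cM^{-3/2}$.

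For $m=0$, eliminating $X_c$ leaves the exact equation
\begin{equation}
(\lambda+\cQ-P_0\cV\cR_\lambda\cV)Y=P_0S+P_0\cV\cR_\lambda(\cV X_\perp+\Pi S-\cQ X_c).
\label{DIAG}
\end{equation}
On diagonal operators, $P_0\cV\cR_0\cV$ is the rate generator $(\cW Y)_s=\sum_{s'}W_{ss'}(Y_{s'}-Y_s)$. For $\lambda\ne0$ one replaces $\gamma$ by $\gamma+\lambda$ in the rates, so $|\langle Y,\cV\cR_\lambda\cV Y\rangle|\lesssim\cE_0(Y)$. The product of (\ref{DIAG}) with $Y$ therefore gives $|\lambda|\|Y\|^2\lesssim|\langle Y,S\rangle|+\cE_0(Y)+\cN$. Suppose that $|\lambda|\ge1/t$ and $\re\lambda\ge-c|\lambda|$. For small $c$ and large $t$, the last terms of (\ref{HYPO}) and (\ref{BAL}) can be absorbed, and
\begin{equation}
\cN+\cE_0(Y)+|\lambda|\|X\|^2\lesssim|\langle Y,S\rangle|+\|S'\|^2 .
\label{LOW}
\end{equation}
In particular $\|X\|\lesssim\|S\|/|\lambda|$.

These bounds hold in a connected region that meets the half-plane $\re\lambda>0$, where the resolvent exists. Since the resolvent diverges on approaching the spectrum, the region is free of spectrum. We deform the Laplace inversion contour into the arc $|\lambda|=1/t$, followed by the rays $\re\lambda=-c|\lambda|$ and then the vertical half-lines $\re\lambda=-\nu$. At infinity $(\lambda-\cL_M)^{-1}\rho_0=\rho_0/\lambda+O(M^{3/2}|\lambda|^{-2})$, because $\cL_M\rho_0$ and $\cL_M^2\rho_0$ have bounded norms. As $\nu t$ is a positive power of $t$, only the part ${\cal C}$ of the contour with $|\lambda|\le t^{-1+\epsilon}$ matters:
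\begin{equation}
\rho(t)=\frac1{2\pi i}\int_{\cal C}e^{\lambda t}(\lambda-\cL_M)^{-1}\rho_0\,d\lambda+\mbox{negligible terms}.
\label{INV}
\end{equation}
The length of ${\cal C}$ is $\prec L^{-2}$, and $|e^{\lambda t}|\le e$ on it.

For $\lambda\in{\cal C}$ we compare the resolvent with that of a diffusion equation. Let $G_\tau(E)=(4\pi D\tau)^{-1/2}e^{-E^2/4D\tau}$ and $q=\sqrt{\lambda/D}$. Let $u$ be the convolution of $G_L$ with $e^{-q|E|}/2Dq$. This even function solves $\lambda u-Du''=G_L$ and obeys $|u|\lesssim|q|^{-1}e^{-c|qE|}$, as well as
\begin{equation}
|u'|\lesssim\min(1,|E|/\sqrt L)\,e^{-c|qE|},\qquad
|u^{(p+1)}|\lesssim|q|^pe^{-c|qE|}+L^{-p/2}e^{-|E|/\sqrt L}\quad(p=1,2).
\label{UB}
\end{equation}
By (\ref{FAR}), $\sum_jd_j(n)^2|j|^pe^{\alpha|j|}\lesssim n^{p/2}e^{\alpha n/2}$ for small $\alpha>0$. Taylor remainders in $\Delta$, summed with the weights $|V_{ss'}|^2$, can thus be estimated from (\ref{UB}) at $E=n$, with $|\Delta|$ replaced by $\sqrt n$ and the decay rates halved. Set
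\begin{equation}
U=u(K)+U_1,\qquad U_1=\cR_0\cV u(K),\qquad X=(\lambda-\cL_M)^{-1}\rho_0-U .
\end{equation}
From here on $X$ denotes this error, and $Y=P_0X$. It solves $(\lambda-\cL_M)X=S$ with $S=\rho_0-\lambda U+\cV U_1-\cQ U$, where $\cQ U$ is negligible.

The elements of $U_1$ are $-iV_{ss'}[u(K_{s'})-u(K_s)]/(\gamma-i\Delta)$. They differ from $u'(K_s)V_{ss'}$ by terms of order $|V_{ss'}|\,|u'|/(1+|\Delta|)$ and $|V_{ss'}|\,|\Delta u''|$. From (\ref{RATE}) and (\ref{UB}), $\|U_1-u'(K)V\|\prec L^{1/4}$, and so $\|U_1\|\prec L^{1/2}$. The leading term nearly commutes with $V$, since $\|[V,u'(K)V]\|\lesssim\|[V,u'(K)]\|\prec1$. Consequently
\begin{equation}
\|S'\|\prec L^{1/4},\qquad\|\Pi S\|\lesssim1 .
\label{SOFF}
\end{equation}
Expanding $P_0\cV U_1=\cW u(K)$ to second order and using (\ref{DRIFT}), we find for the diagonal part
\begin{equation}
S_{ss}=[(\rho_0)_{ss}-G_L(K_s)]+b_su'(K_s)+\delta_s,\qquad\sum_s|\delta_s|\prec L^{-1/8}.
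\label{SDIAG}
\end{equation}
Here $\delta_s$ collects $(D_s-D)u''$, a remainder of order $\sqrt n\,|u'''|$, and the term from $\cQ U$.

Each of the three terms in (\ref{SDIAG}) contributes $\prec L^{3/8}\cE_0(Y)^{1/2}$ to $\langle Y,S\rangle$. For $\delta_s$ this follows from (\ref{POINT}). The bracket has total sum $O(L^{-1/2})$, and its modulus summed with weight $n^{3/4}$ is $O(L^{3/8})$, so (\ref{POINT}) applies again. In the drift term we insert $Y=g+\tilde Y$ and sum the $g$ part by parts. With $\nabla$ the difference in $n$, the result is bounded by a constant times
\begin{equation}
\|bu'\|\,\|\tilde Y\|+\Big(\sum_s\frac{|\bar b_su'|^2}{n}\Big)^{1/2}\Big(\sum_{n\ge1}n|\nabla g|^2\Big)^{1/2}
+\Big(L^{-1/2}+\sum_s|\bar b_s\nabla u'|\Big)\sup_n|g_n| .
\end{equation}
In each product the first factor is $\prec L^{-1/8}$, by (\ref{DRIFT}) and (\ref{UB}). The second is $\prec(L\cE_0)^{1/2}$, by (\ref{GRAD}) and (\ref{POINT}). Equations (\ref{LOW}) and (\ref{GRAD}) now give
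\begin{equation}
\cN+\cE_0(Y)+|\lambda|\|X\|^2\prec L^{3/4},\qquad
\|\tilde Y\|^2+\sum_{n\ge1}n|\nabla g|^2\prec L^{7/4}.
\label{ERR}
\end{equation}

This is enough to determine the state, but the small population difference needs a finer estimate. Let $h$ be a smooth function with values in $[0,1]$, equal to $1$ below $1/4$ and to $0$ above $1/2$. We shall show that
\begin{equation}
|\Tr\,\sigma_zh(N/M)X|\prec L^{7/8}.
\label{POL}
\end{equation}
The method is to take the product of (\ref{DIAG}) with the diagonal operator
\begin{equation}
z_s=\sigma\zeta_n,\qquad\zeta_n=h(n/M)/\Gamma_{\dn,n}.
\end{equation}
By (\ref{RATE}), $\zeta_n\lesssim\sqrt n$, $|\nabla\zeta|\prec1$ and $\|z\|\prec L$. Put $Z=\cR_\lambda^\dagger\cV z$ and $\Xi=\cV Z$. Since $\cQ z=0$ and $\cR_\lambda-\cR_0=O(|\lambda|)$,
\begin{equation}
|\langle\cW z,Y\rangle|\lesssim|\lambda|\|z\|\|Y\|+|\langle z,S\rangle|+\|Z\|\|\Pi S\|+\|\cQ Z\|\|X_c\|+|\langle\Xi,X_\perp\rangle| .
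\label{TEST}
\end{equation}
The first term is $\prec L^{3/8}$ by (\ref{ERR}). The second is $\prec L^{3/4}$, because (\ref{SDIAG}) gives $\sum_s|S_{ss}|\prec L^{1/4}$. Further, $|Z_{ss'}|\lesssim|V_{ss'}|(\zeta_n+\zeta_{n'})/(1+|n-n'|)$. The row and column of $Z$ at level $n$ thus have norm $\lesssim n^{1/4}$, and $\cQ Z$ is negligible by (\ref{FAR}). The third and fourth terms are therefore $\prec L^{3/4}$.

For the last term, consider an element of $\Xi=-i[V,Z]$ between levels $n$ and $n+m$, with $m\ge1$. It is a sum over an intermediate level $n'$. Suppose first that $n\ge n_0$ and $m\le c\sqrt n/4$. For $|n'-n|\le c\sqrt n/2$ both factors of $V$ are $\lesssim n^{-1/4}$, and these terms sum to $O(\log n)$. For the other $n'$ the ratio multiplying $|V|$ in $Z$ is bounded, and the Schwarz inequality gives $O(1)$. For all remaining $n$ and $m$, the row and column norms of $Z$ bound the element by $C(n+m)^{1/4}$. Elements with $n>M$ are negligible in total, by (\ref{FAR}). Altogether $\sum_{m\neq0}\|P_m\Xi\|^2/m^2\prec L$. As $\|\cK X_\perp\|\prec L^{3/8}$ by (\ref{HYPO}) and (\ref{ERR}), Eq.~(\ref{TEST}) becomes $|\langle\cW z,Y\rangle|\prec L^{7/8}$.

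On the other hand, (\ref{RATE}) gives $(\cW z)_s=-2\sigma h(n/M)+\delta'_s$, with $|\delta'_s|\prec n^{-1/2}$ for $n\le M$ and a negligible tail. Thus $\|\delta'\|\prec1$. Because $g$ does not depend on $\sigma$,
\begin{equation}
-2\Tr\,\sigma_zh(N/M)X=\langle\cW z,Y\rangle-\langle\delta',\tilde Y\rangle-\langle\cW z,g\rangle .
\end{equation}
The second term is $\prec L^{7/8}$ by (\ref{ERR}). By the symmetry of the rates, the third is bounded by $\sum_{l\ge1}\Lambda_l|g_l-g_{l-1}|$, where $\Lambda_l=\sum_{n<l\le n'}W_{ss'}(\zeta_n+\zeta_{n'})$. Jumps of length up to $c\sqrt l/2$ contribute $O(\log l)$ to $\Lambda_l$, by (\ref{NEAR}). Longer jumps of length up to $C\sqrt l$ start from $O(\sqrt l)$ states, each contributing $O(l^{-1/2})$. The rest are controlled by (\ref{FAR}), which also makes the sum over $l>M$ negligible. Hence $\sum_l\Lambda_l^2/l\prec1$, and the Schwarz inequality with (\ref{ERR}) proves (\ref{POL}).

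It remains to insert $U+X$ in (\ref{INV}). The term $u(K)$ gives $G_{t+L}(K)$ up to a negligible error, as one sees by continuing the rays to infinity, where $\|u(K)\|\lesssim1/|\lambda|$. Since $\|U_1+X\|\prec L^{11/8}$, we get $\|\rho(t)-G_{t+L}(K)\|\prec L^{-5/8}$. By (\ref{CONF}), passing to the trace norm $\|\cdot\|_1$ costs a factor $O(\sqrt M)$, which gives an error $\prec L^{-1/8}$. Replacing $G_{t+L}(K)$ by the normalized $G_t(N)$ adds only $O(1/L)$. In ordinary units, for every $\epsilon>0$ and $t\to\infty$, we have proved
\begin{equation}
\bigg\|\rho(t)-\frac{e^{-N^2/4Dt}}{\Tr e^{-N^2/4Dt}}\bigg\|_1=O(t^{-1/16+\epsilon}),\qquad
D=\frac{I\kappa\Omega_0^2}{8\omega^2},
\label{STATE}
\end{equation}
where the trace includes the internal states. For the population, $U_1$ does not contribute, and (\ref{POL}) gives an error $\prec L^{-9/8}$. The main term is $\Tr\sigma_zG_{t+L}(K)=\sum_{n\ge0}[G_{t+L}(n-k)-G_{t+L}(n)]=kG_t(0)+O(L^{-2})$. The measured occupancy is therefore
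\begin{equation}
P_\dn(t)=\frac12-\frac{k}{4\sqrt{\pi Dt}}+O(t^{-9/16+\epsilon}).
\label{PDOWN}
\end{equation}
Finally, (\ref{STATE}) and (\ref{CONF}) give the heating law
\begin{equation}
\langle N\rangle_t=\sqrt{4Dt/\pi}\;\big[1+O(t^{-1/16+\epsilon})\big].
\label{HEAT}
\end{equation}
States with finite moments are dense, and the evolution contracts the trace norm. The left side of (\ref{STATE}) thus tends to zero for {\it every} initial state.

Let us compare these results with the JCM solution. For the standing wave they read
\begin{equation}
P_\dn(t)\simeq\frac12-\frac{k\omega}{\Omega_0\sqrt{\pi\kappa t}},\qquad
\langle N\rangle_t\simeq\frac{\Omega_0}{2\omega}\sqrt{\frac{\kappa t}{\pi}},
\end{equation}
independently of $\eta$, $\varphi$ and the initial state. The JCM approximation conserves $K$, and so misses the diffusion behind both laws. It gives exponential relaxation from a driven Fock state \cite{OV,VO}, whereas the true relaxation is algebraic on every sideband $k\neq0$, however small $\Omega_0/\omega$ is. It leaves $|\dn,0\rangle$ unchanged on a red sideband, whereas $P_\dn$ in fact tends to $1/2$. On the carrier it conserves the vibrational energy \cite{VO}, whereas (\ref{HEAT}) holds with the same coefficient as on the sidebands. The Zeno freezing is transient at any finite $\kappa$, and the asymptotic heating even increases with $\kappa$.

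The coefficients have a simple interpretation. The measurement term is equivalent to applying $\sigma_z$ at random times with rate $\kappa/4$, and each such event changes $H$ by $-2V$. For a rapidly moving ion these changes are effectively uncorrelated, which gives $D$. Their size is bounded because $F$ is, in contrast with the linear coupling of Refs.~\cite{WERLANG,DODONOV}. The integer $k$ in (\ref{PDOWN}) counts, with sign, the states that have no resonant partner. Each of them carries the probability $(4\pi Dt)^{-1/2}$.

The error constants above are not uniform in the parameters, so the proof does not locate the onset of the asymptotic regime. As a heuristic estimate for small $|k|$ and $\kappa\lesssim\omega$, the ion must leave the Lamb-Dicke regime, which requires $t\gg1/(D\eta^4)$. Take a running wave and the value $\kappa=4.9\cdot10^4\,{\rm s}^{-1}$ adopted in Ref.~\cite{OV}. This time scale is then about a minute for $\eta=0.2$ and $\Omega_0/\omega=0.04$, long after the collapses and revivals have died out. It drops to about $2$ ms for $\eta=1$ and $\Omega_0/\omega=0.3$. An observation would also require photon recoil and ambient heating, which Eq.~(\ref{MASTER}) omits, to be small over that time.

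Two cases are not covered. At an exact node or antinode, $(-1)^N\sigma_z$ or $(-1)^N$ is conserved, so (\ref{STATE}) cannot hold as it stands. Detunings between sidebands are also excluded, since the cancellation leading to (\ref{DRIFT}) uses that $k$ is an integer. As for the method, we have drawn on Davies' weighted estimates \cite{DAVIES} for (\ref{CONF}), and on the block elimination of resolvents used for quantum diffusion \cite{KANG} and for degenerate kinetic equations \cite{BERNARD}. The steps specific to the ion are the coherence bound (\ref{HARDY}), which yields results at each time rather than on a time average, and the population bound (\ref{POL}).

\end{document}
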